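\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[From stress-free spirals to singular minimisers]{Singular minimisers of polyconvex energies in the plane: From stress-free spirals to the threshold of four components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth, strongly polyconvex energy density on $\R^{4\times 2}$ for which the Lipschitz, non-differentiable map $z\mapsto (z|z|^{i\rho},z^3/|z|^2)$ is the unique minimiser for its own boundary data. The previously known planar example, due to Guerra and Tione, has six components. The first half of our map is the stress-free spiral obtained by Cesana, Della Porta, R\"uland, Zillinger and Zwicknagl as a limit of nested polygonal constructions. We further prove that four is the exact threshold for minimisers which are stress-free or, more generally, calibrated: with at most three components, a Lipschitz map is locally calibrated if and only if it is a smooth solution of the Euler--Lagrange system.
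\end{abstract}

\maketitle

\section{Introduction}

This article concerns the regularity of minimisers of polyconvex energies on planar domains, and the way in which it depends on the number of components of the unknown. We approach this question through exactly stress-free deformations of the kind studied for shape-memory alloys and nematic elastomers. We begin by recalling the background of both subjects.

\subsection{Polyconvex energies in the plane}

Let $\Omega\subset\R^2$ be open and bounded. For $u:\Omega\to\R^m$ we consider
\begin{align}
\label{eq:energy}
\int_\Omega W(\nabla u)\,dx .
\end{align}
For $F\in\M:=\R^{m\times2}$ we collect the $2\times 2$ minors in $M(F):=Fe_1\wedge Fe_2$, and we set $T(F):=(F,M(F))\in\T:=\M\times\Lambda^2\R^m$. We write $\W_m$ for the class of densities with the following properties:
\begin{itemize}
\item \emph{Smoothness and growth:} $W\in C^\infty(\M)$ and $D^2W$ is bounded.
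\item \emph{Strong polyconvexity:} there are $\gamma>0$ and a convex function $G:\T\to\R$ such that $W(F)=\gamma|F|^2+G(T(F))$.
\end{itemize}
Polyconvexity is the standard substitute for convexity in non-linear elasticity \cite{B77}. A \emph{minimiser} is a map which minimises \eqref{eq:energy} in $u+W^{1,2}_0(\Omega;\R^m)$.

If $W$ is uniformly convex, which is automatic for $m=1$, then planar minimisers are smooth by a theorem of Morrey \cite{M66}. For general $W\in\W_m$ they are smooth on an open set of full measure \cite{E86,AF87}, whose complement has dimension less than two \cite{KM07,DKMS26}. Weak solutions which are not minimisers can be nowhere $C^1$ \cite{MS03,Sz04}.

For a long time it was not known whether a planar minimiser can have any singular point, see \cite{Be10,GT26a}. The singular minimisers known in higher dimensions, such as those of \cite{SY02,MoS16}, are homogeneous, whereas in the plane one-homogeneous Lipschitz solutions are linear by a theorem of Phillips \cite{P02}. Accordingly, the one-homogeneous example of Bevan \cite{Be05} requires a degenerate density. Recently, Guerra and Tione \cite{GT26b} constructed a density in $\W_6$ with a Lipschitz minimiser which is not $C^1$. To the best of our knowledge, the cases $2\le m\le5$ have remained open.

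\subsection{From stress-free spirals to singular minimisers}

Suppose that $W\geq0$, and let $K:=\{W=0\}$ be the set of \emph{energy wells}. A Lipschitz solution of
\begin{align}
\label{eq:incl}
\nabla u\in K\quad\mbox{a.e. in }\Omega
\end{align}
is called \emph{stress-free}. Every such map is a minimiser. For $m=2$, \v{S}ver\'ak \cite{S93} showed that solutions of \eqref{eq:incl} are smooth if $K$ is a closed, connected, smooth submanifold without rank-one connections and without rank-one tangents.

Cesana, Della Porta, R\"uland, Zillinger and Zwicknagl \cite{CDRZZ19} start from a highly symmetric deformation and determine the wells for which it is stress-free. By nesting rotated polygonal layers and letting the number of sides tend to infinity, they arrive, up to a rotation, at the area-preserving spiral
\begin{align}
\label{eq:spiral}
z\mapsto z|z|^{i\rho},\qquad z\in\C\cong\R^2,
\end{align}
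on an annulus \cite[Section 2.5]{CDRZZ19}. If the layers are continued down to the origin, one obtains a singular map whose gradient sweeps out a smooth compact torus. It is not homogeneous, so Phillips' theorem does not apply to it.

The spiral alone does not minimise any energy in $\W_2$. Indeed, it agrees with a rotation on each circle around the origin, and that rotation has strictly less energy. We therefore add a second pair of components which is not affine on circles. This separates all rank-one connections of the torus, and the torus becomes the set of wells of a strongly polyconvex density.

\subsection{Main results}

Our first result settles the cases $m=4$ and $m=5$.

\begin{thm}
\label{thm:four}
Let $\rho\in\R\setminus\{0\}$ and define $U:\C\to\C^2\cong\R^4$ by
\begin{align*}
U(z):=\Bigl(z|z|^{i\rho},\ \frac{z^3}{|z|^2}\Bigr),\qquad U(0):=0.
\end{align*}
Then $U$ is Lipschitz, analytic away from the origin and not differentiable at the origin. There exists $W\in\W_4$ with $W\geq0$ whose set of wells is the torus $\nabla U(\C\setminus\{0\})$. On every bounded open set $\Omega$, the map $U$ is the unique minimiser of \eqref{eq:energy} in $U+W_0^{1,2}(\Omega;\R^4)$.
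\end{thm}

Adding zero components to $U$, and their Dirichlet energy to $W$, gives examples for all $m\geq4$.

Our second result shows that no stress-free example has fewer components. It applies to the wider class of maps whose minimality is certified by null Lagrangians. For a two-form $\omega$ in the variables $(x,y)\in\R^2\times\R^m$ we put
\begin{align*}
N_\omega(x,y,F):=\omega(x,y)\bigl[(e_1,Fe_1),(e_2,Fe_2)\bigr].
\end{align*}
For fixed $(x,y)$ this is an affine function of $T(F)$. If $\omega$ is smooth and closed near $\overline B\times\R^m$ for a disc $B$, then by Stokes' theorem $\int_BN_\omega(x,w,\nabla w)\,dx$ depends only on the boundary values of the Lipschitz map $w$.

\begin{defi}
\label{defi:cal}
A Lipschitz map $u$ is \emph{calibrated} on a disc $B\Subset\Omega$ if for every $\epsilon>0$ there is a smooth closed two-form $\omega$ near $\overline B\times\R^m$ such that
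\begin{align*}
&N_\omega(x,y,F)\le W(F)\quad\mbox{for all }(x,y,F)\in\overline B\times\R^m\times\M,\\
&\int_BN_\omega(x,u,\nabla u)\,dx\ \geq\ \int_BW(\nabla u)\,dx-\epsilon.
\end{align*}
\end{defi}

A calibrated map minimises among Lipschitz competitors on $B$. By density and quadratic growth it is then a minimiser on $B$. Stress-free maps are calibrated with $\omega=0$. Lipschitz minimisers of convex densities are calibrated as well (Remark \ref{rmk:convex}).

\begin{thm}
\label{thm:three}
Let $m\le3$, let $W\in\W_m$, let $u:\Omega\to\R^m$ be Lipschitz and let $x_0\in\Omega$. The following are equivalent:
\begin{itemize}
\item[(i)] $u$ is calibrated on some disc centred at $x_0$;
\item[(ii)] near $x_0$, the map $u$ is a smooth solution of $\operatorname{div}DW(\nabla u)=0$.
\end{itemize}
In particular, all stress-free maps are smooth.
\end{thm}

Let us comment on the scope of these statements:
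\begin{itemize}
\item Taken together, they show that \emph{singular calibrated minimisers in the plane exist if and only if $m\geq4$}. The same threshold holds for stress-free maps.
\item \v{S}ver\'ak's theorem has a counterpart in $\R^{3\times2}$ for the wells of strongly polyconvex densities. It fails in $\R^{4\times2}$, even for such wells.
\item We do not decide whether a minimiser with $m=2$ or $m=3$ can be singular without being calibrated. This remains open, see Section \ref{sec:remarks}.
\end{itemize}

Several ingredients have predecessors. The existence of planar singular minimisers is due to \cite{GT26b}. Our proofs do not use that work, but we claim no priority for leaving the homogeneous class. Building a density by convex extension from a gradient image follows \cite{SY02}. The map $z^3/|z|^2$ is a close relative of the map used in \cite{Be05} and of the vortices in \cite{LLP20}, where a quartic lower bound as in \eqref{eq:D2} also appears. The use of quasiregular maps for differential inclusions comes from \cite{S93,FS08}. Comparing a planar minimiser with logarithmically cut-off translates is a known device, see for instance \cite{SV13}. The conclusion that we draw from it is analogous to Micallef's theorem \cite{Mi84} on stable minimal surfaces in $\R^4$.

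\subsection{Organisation of the article}

In Section \ref{sec:construction} we derive necessary and sufficient conditions on the wells (Sections \ref{sec:nec} and \ref{sec:suff}) and verify them for the spiral (Section \ref{sec:spiral}). Section \ref{sec:rigidity} treats $m\le3$, first for stress-free maps and then for calibrated maps. In Section \ref{sec:remarks} we comment on the remaining cases. The appendices contain a convex extension lemma and the calibration of smooth solutions.

\section{The construction with four components}
\label{sec:construction}

In this section we prove Theorem \ref{thm:four}. We proceed as follows:
\begin{itemize}
\item[(i)] We identify two \emph{necessary} conditions for a set to consist of the wells of a density in $\W_m$.
\item[(ii)] We show that for compact manifolds a smooth version of these conditions is \emph{sufficient}.
\item[(iii)] We check the conditions for the gradient image of $U$.
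\end{itemize}

\subsection{Set-up and problem formulation}

Let $\Q$ be the space of quadratic forms $q(F)=\langle B,M(F)\rangle$ with $B\in\Lambda^2\R^m$. They satisfy
\begin{align}
\label{eq:null}
\int_\Omega q(\nabla\varphi)\,dx=0\quad\mbox{for all }\varphi\in W^{1,2}_0(\Omega;\R^m).
\end{align}
A \emph{constant null Lagrangian} is a function $N=\ell\circ T$ with $\ell:\T\to\R$ affine. If $W\in\W_m$, then also $W-N\in\W_m$.

For a compactly supported probability measure $\mu$ on $\M$ with barycentre $\bar F$, expanding the quadratic map $M$ gives
\begin{align}
\label{eq:variance}
\iint M(F-F')\,d\mu(F)\,d\mu(F')=2\Bigl(\int M\,d\mu-M(\bar F)\Bigr).
\end{align}
We say that $\mu$ satisfies the \emph{minors relations} if this quantity vanishes. Equivalently, $\int T\,d\mu=T(\bar F)$.

\medskip
\noindent\textbf{Problem:} Given $K\subset\M$, find $W\in\W_m$ with $W\geq0$ and $\{W=0\}=K$.

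\subsection{Necessary conditions}
\label{sec:nec}

\begin{prop}
\label{prop:nec}
Let $W\in\W_m$. For every $A\in\M$ there is $q_A\in\Q$ such that
\begin{align}
\label{eq:support}
W(F)\geq W(A)+DW(A)(F-A)+\gamma|F-A|^2-q_A(F-A)
\end{align}
for all $F\in\M$. If $W\geq0$ and $K=\{W=0\}$, then:
\begin{itemize}
\item[(a)] $q_A(F-A)\geq\gamma|F-A|^2$ for all $A,F\in K$.
\item[(b)] Every compactly supported probability measure on $K$ which satisfies the minors relations is a Dirac mass.
\end{itemize}
\end{prop}

\begin{proof}
We bound $G$ from below by a supporting affine function at $T(A)$. The difference $M(F)-M(A)-M(F-A)$ is linear in $F-A$, and so is $|F|^2-|A|^2-|F-A|^2$. This gives \eqref{eq:support} with some linear form in place of $DW(A)$. Since equality holds at $F=A$, this form equals $DW(A)$.

On $K$ we have $W=0$ and $DW=0$, which yields (a). For (b), Jensen's inequality gives
\begin{align*}
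0=\int W\,d\mu\geq W(\bar F)+\gamma\int|F-\bar F|^2\,d\mu,
\end{align*}
and $W(\bar F)\geq0$.
\end{proof}

The dependence of $q_A$ on $A$ is essential. If one form worked for all $A$, then (a) and \eqref{eq:null} could be applied to cut-off difference quotients, and every stress-free map would belong to $W^{2,2}_{loc}$.

\subsection{Sufficient conditions}
\label{sec:suff}

\begin{prop}
\label{prop:suff}
Let $K\subset\M$ be a compact smooth submanifold without boundary which satisfies (b). Assume that there are $c>0$ and a smooth map $K\ni A\mapsto q_A\in\Q$ with
\begin{align}
\label{eq:VE}
q_A(F-A)\geq c|F-A|^2\quad\mbox{for all }A,F\in K.
\end{align}
Then there is $W\in\W_m$ with $W\geq0$ and $\{W=0\}=K$.
\end{prop}

\begin{proof}
We construct $W$ first near $K$, then on a large ball, and finally at infinity. After rescaling $q_A$ we may assume that $c=2$. Letting $F\to A$ in \eqref{eq:VE} gives $q_A(H)\geq2|H|^2$ for all $H$ tangent to $K$ at $A$. We write $q_A=\langle B(A),M(\cdot)\rangle$ and extend $B$ smoothly to $\M$.

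\medskip
\emph{Step 1: The density near the wells.}
The function $d^2(F):=\dist^2(F,K)$ is smooth near $K$. For $(F,\xi)\in\T$ near $T(K)$ we put $\sigma:=\xi-M(F)$ and
\begin{align*}
G_0(F,\xi):=-|F|^2+\Lambda_1d^2(F)-\langle B(F),\sigma\rangle+\Lambda_2|\sigma|^2.
\end{align*}
For $A\in K$ and $H:=F-A$ we define
\begin{align*}
\ell_A(F,\xi):=|H|^2-|F|^2-q_A(H)-\langle B(A),\sigma\rangle.
\end{align*}
The terms which are quadratic in $F$ cancel, so $\ell_A$ is affine on $\T$. We have
\begin{align}
\label{eq:gap}
G_0-\ell_A=\Lambda_1d^2(F)-|H|^2+q_A(H)-\langle B(F)-B(A),\sigma\rangle+\Lambda_2|\sigma|^2.
\end{align}

The pair $(H,\sigma)$ is a smooth system of coordinates centred at $T(A)$, and \eqref{eq:gap} vanishes together with its gradient at the centre. Hence $\ell_A$ is the tangent plane of $G_0$ at $T(A)$. The quadratic part of \eqref{eq:gap} is
\begin{align*}
\Lambda_1|H^\perp|^2-|H|^2+q_A(H)-\langle DB(A)H,\sigma\rangle+\Lambda_2|\sigma|^2,
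\end{align*}
where $H^\perp$ is the component of $H$ normal to $K$ at $A$. By compactness we can fix $\Lambda_1>0$ such that the first three terms add up to at least $\frac12|H|^2$ for all $A\in K$. We then fix $\Lambda_2$ so large that the whole form is positive definite. Thus $D^2G_0>0$ on $T(K)$.

Moreover, \eqref{eq:gap} and \eqref{eq:VE} give $(G_0-\ell_A)(T(F))\geq|F-A|^2$ for $F\in K$. Lemma \ref{lem:ext} therefore provides a smooth, convex, globally Lipschitz function $G_1:\T\to\R$ which equals $G_0$ near $T(K)$. The density $W_1(F):=|F|^2+G_1(T(F))$ satisfies
\begin{align*}
W_1=\Lambda_1d^2\quad\mbox{on an open neighbourhood $O$ of }K.
\end{align*}

\emph{Step 2: Positivity on a large ball.}
If $F_0\notin K$, then $T(F_0)$ is not in the convex hull of $T(K)$. Otherwise $F_0$ would be the barycentre of a probability measure on $K$ satisfying the minors relations, contrary to (b). Hence there is an affine function $\ell$ with $\ell\le0$ on $T(K)$ and $\ell(T(F_0))>0$.

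We fix $R$ with $|F|^2\le R^2-2$ on $K$. The compact set $\{|F|\le R\}\setminus O$ is covered by finitely many sets $\{\ell_j\circ T>0\}$ of this type. Let $\theta:\R\to\R$ be smooth, convex and Lipschitz, with $\theta=0$ on $(-\infty,0]$ and $\theta>0$ on $(0,\infty)$. We set
\begin{align*}
G_2:=G_1+\Lambda_3\sum_j\theta\circ\ell_j,\qquad W_2(F):=|F|^2+G_2(T(F)).
\end{align*}
For large $\Lambda_3$, the function $W_2$ vanishes on $K$ and is positive on $\{|F|\le R\}\setminus K$. Since $G_2$ is Lipschitz, $W_2(F)\le C(1+|F|^2)$.

\medskip
\emph{Step 3: Behaviour at infinity and conclusion.}
Let $\vartheta:\R\to\R$ be smooth and convex with $\vartheta(s)=\max\{s,0\}$ for $|s|\geq1$. The function $\Xi(s,t):=t+\vartheta(s-t)$ is convex and non-decreasing in each variable. It satisfies $\Xi(s,t)\geq\max\{s,t\}$, with equality if $|s-t|\geq1$. For $\Lambda_4>C+1$ we define
\begin{align*}
W(F)&:=\Xi\bigl(W_2(F),\,\Lambda_4(|F|^2-R^2)\bigr)\\
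&\phantom{:}=|F|^2+\Xi\bigl(G_2(T(F)),\,(\Lambda_4-1)|F|^2-\Lambda_4R^2\bigr).
\end{align*}
The second line shows that $W$ is strongly polyconvex. For large $|F|$ we have $W=\Lambda_4(|F|^2-R^2)$, so $D^2W$ is bounded.

On $K$ the two arguments in the first line are $0$ and at most $-2$, so $W=0$. Outside $K$ one of these two arguments is positive, so $W>0$.
\end{proof}

\subsection{The spiral wells}
\label{sec:spiral}

We identify $H\in\R^{4\times2}$ with $(P_1,Q_1,P_2,Q_2)\in\C^4$ through
\begin{align*}
Hz=(P_1z+Q_1\bar z,\ P_2z+Q_2\bar z).
\end{align*}
Three combinations of minors will be used:
\begin{align*}
D_1:=|P_1|^2-|Q_1|^2,\qquad D_2:=|P_2|^2-|Q_2|^2,\qquad E:=P_1Q_2-Q_1P_2.
\end{align*}
Here $D_1$ and $D_2$ are the Jacobians of the two complex components $w_1,w_2$ of $Hz$, and $dw_1\wedge dw_2=E\,dz\wedge d\bar z$. Hence $D_1$, $D_2$ and $\Rea(bE)$ belong to $\Q$ for every $b\in\C$.

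Put $\kappa:=\rho/2$. With $\zeta=|z|^{i\rho}$ and $\eta=z/\bar z$, differentiation gives
\begin{align*}
\nabla U(z)=A(\zeta,\eta):=\bigl((1+i\kappa)\zeta,\ i\kappa\zeta\eta,\ 2\eta,\ -\eta^2\bigr).
\end{align*}
The map $A$ embeds $\mathbb S^1\times\mathbb S^1$, and its image is $K:=\nabla U(\C\setminus\{0\})$. For two points of $K$ we compute
\begin{align}
\label{eq:D2}
D_2\bigl(A(\zeta,\eta)-A(\zeta',\eta')\bigr)=4|\eta-\eta'|^2-|\eta^2-\eta'^2|^2=|\eta-\eta'|^4.
\end{align}
If $\eta=\eta'$, the difference equals $(\zeta-\zeta')(1+i\kappa,\,i\kappa\eta,\,0,\,0)$. Therefore
\begin{align}
\label{eq:D1}
D_1\bigl(A(\zeta,\eta)-A(\zeta',\eta)\bigr)=|\zeta-\zeta'|^2,\qquad E\bigl(A(\zeta,\eta)-A(\zeta',\eta)\bigr)=0.
\end{align}
The first identity in \eqref{eq:D1} reflects the fact that the spiral \eqref{eq:spiral} preserves area.

\begin{prop}
\label{prop:torus}
The torus $K$ satisfies the assumptions of Proposition \ref{prop:suff}. For $\Lambda$ large one can take
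\begin{align*}
q_{A(\zeta,\eta)}=D_1+\Lambda D_2+\Rea\bigl(b\,\bar\zeta\,\bar\eta^{\,2}E\bigr),\qquad b:=-\kappa^2-i\kappa.
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: Condition (b).}
Let $\mu$ be a probability measure on $K$ which satisfies the minors relations. By \eqref{eq:D2} we have $\iint|\eta-\eta'|^4\,d\mu\,d\mu=0$, so $\eta$ is constant $\mu$-almost everywhere. Then \eqref{eq:D1} gives $\iint|\zeta-\zeta'|^2\,d\mu\,d\mu=0$, and $\mu$ is a Dirac mass.

\medskip
\emph{Step 2: Reduction to one base point.}
The isometry
\begin{align*}
(P_1,Q_1,P_2,Q_2)\mapsto(\zeta_0P_1,\ \zeta_0\eta_0Q_1,\ \eta_0P_2,\ \eta_0^2Q_2)
\end{align*}
maps $A(\zeta,\eta)$ to $A(\zeta_0\zeta,\eta_0\eta)$. It preserves $D_1$ and $D_2$ and multiplies $E$ by $\zeta_0\eta_0^2$. It thus suffices to prove \eqref{eq:VE} at $A(1,1)$. We set
\begin{align*}
q_0:=D_1+\Rea(bE),\qquad\Delta(\phi,\psi):=A(e^{i\phi},e^{i\psi})-A(1,1),\qquad\phi,\psi\in[-\pi,\pi].
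\end{align*}

\emph{Step 3: Nearby points.}
The linear part of $\Delta$ at the origin is
\begin{align*}
H=i\bigl((1+i\kappa)\phi,\ i\kappa(\phi+\psi),\ 2\psi,\ -2\psi\bigr).
\end{align*}
For this matrix we find
\begin{align*}
D_1(H)=\phi^2-2\kappa^2\phi\psi-\kappa^2\psi^2,\qquad E(H)=2(1+2i\kappa)\phi\psi+2i\kappa\psi^2.
\end{align*}
The number $b$ is chosen such that $\Rea(b(1+2i\kappa))=\Rea(i\kappa b)=\kappa^2$. Hence
\begin{align}
\label{eq:local}
q_0(\Delta)=\phi^2+\kappa^2\psi^2+O(|\phi|^3+|\psi|^3).
\end{align}
The quadratic part is positive definite because the twist $\kappa$ does not vanish.

\medskip
\emph{Step 4: Distant points.}
By \eqref{eq:local}, the quotient $q_0(\Delta)/|\Delta|^2$ has a positive lower bound in a punctured neighbourhood of the origin. It is continuous away from the origin, and by \eqref{eq:D1} it is positive for $\psi=0$, $\phi\neq0$. Hence there are $c,\delta>0$ with $q_0(\Delta)\geq c|\Delta|^2$ whenever $|\psi|\le\delta$.

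By \eqref{eq:D2} we have $D_2(\Delta)\geq0$ everywhere, and $D_2(\Delta)\geq|e^{i\delta}-1|^4$ for $|\psi|\geq\delta$. Since $\Delta$ is bounded, $(q_0+\Lambda D_2)(\Delta)\geq c|\Delta|^2$ holds for all $(\phi,\psi)$ once $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The map $U$ is continuous, and away from the origin it is analytic with bounded gradient. Its second component is one-homogeneous and not linear, so $U$ is not differentiable at the origin.

Propositions \ref{prop:suff} and \ref{prop:torus} provide $W\in\W_4$ with $W\geq0$ and $\{W=0\}=K$. Thus $U$ has zero energy and is a minimiser.

Any minimiser $V\in U+W^{1,2}_0(\Omega;\R^4)$ also has zero energy, so $\nabla V=A(\zeta',\eta')$ for measurable functions $\zeta',\eta'$. We apply \eqref{eq:null} to $\varphi=V-U$. With $q=D_2$, identity \eqref{eq:D2} gives $\eta'=\eta$ almost everywhere. With $q=D_1$, identity \eqref{eq:D1} then gives $\zeta'=\zeta$. Hence $V=U$.
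\end{proof}

\begin{rmk}
The blow-ups of $U$ at the origin are the maps $(e^{i\tau}z|z|^{i\rho},z^3/|z|^2)$ with $\tau\in\R$. None of them is homogeneous, in agreement with \cite{P02}.
\end{rmk}

\section{Rigidity for at most three components}
\label{sec:rigidity}

In this section we prove Theorem \ref{thm:three}. The argument rests on two observations:
\begin{itemize}
\item For $m\le3$, every form in $\Q$ is the Jacobian of a planar projection. Condition (a) then produces quasiregular maps, whose branch points cannot accumulate (Section \ref{sec:stressfree}).
\item For every $m$, the blow-ups of a calibrated planar map are stress-free after subtraction of a constant null Lagrangian (Section \ref{sec:limit}).
\end{itemize}

\subsection{Known results}

By Jensen's inequality, every $W\in\W_m$ is strongly quasiconvex. We may therefore use the following statements from \cite{E86,AF87}, see also \cite[Chapter 9]{G03}. They combine the Caccioppoli inequality and the excess decay proved there with Schauder theory.
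\begin{itemize}
\item[(R1)] Every minimiser is smooth on an open set of full measure.
\item[(R2)] For every $L$ there is $\epsilon_0=\epsilon_0(W,L)>0$ with the following property. If $u$ is a minimiser on $B_r(x_0)$ with $|\nabla u|\le L$, and if $|u-a|\le\epsilon_0r$ on $B_r(x_0)$ for an affine map $a$, then $u$ is smooth near $x_0$.
\end{itemize}
We also recall that \eqref{eq:energy} is weakly-$*$ lower semicontinuous in $W^{1,\infty}$ \cite{B77}.

A map $f\in W^{1,2}_{loc}$ from a planar domain to $\R^2$ is \emph{quasiregular} with constant $k$ if $|\nabla f|^2\le k\det\nabla f$ almost everywhere. By Sto\"ilow's factorisation \cite[Chapter 5]{AIM09}, it is the composition of a quasiconformal homeomorphism and a holomorphic function. This has two consequences.
\begin{itemize}
\item[(Q1)] A non-constant quasiregular map has discrete fibres and positive local degree at every point. It is locally injective outside a set without accumulation points in the domain.
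\item[(Q2)] On a disc, a locally uniform limit of locally injective quasiregular maps with a common constant is either constant or locally injective.
\end{itemize}
For (Q2), one takes the quasiconformal factors to be self-maps of the disc which fix its centre. Along a subsequence they converge locally uniformly, together with their inverses, to a homeomorphism. Hurwitz's theorem then applies to the derivatives of the holomorphic factors.

\subsection{Stress-free maps}
\label{sec:stressfree}

\begin{prop}
\label{prop:stressfree}
Let $m\le3$ and let $W\in\W_m$ with $W\geq0$. Then every stress-free map is smooth.
\end{prop}

\begin{proof}
Let $u$ be stress-free on a disc around the origin, with $u(0)=0$. We show that $u$ is smooth near the origin. For some sequence $r_j\to0$, the maps $u_j(x):=u(r_jx)/r_j$ converge locally uniformly to a Lipschitz map $v:\R^2\to\R^m$. By lower semicontinuity $v$ is stress-free. By (R2) it suffices to prove that $v$ is affine.

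\medskip
\emph{Step 1: Quasiregular projections.}
Let $A\in K=\{W=0\}$ and let $q_A$ be as in Proposition \ref{prop:nec}. Every two-form on $\R^m$ is decomposable, because $m\le3$. Hence there is a linear map $\Pi_A:\R^m\to\R^2$ with $q_A(H)=\det(\Pi_AH)$. For any stress-free map $w$ we set $w^A(x):=\Pi_A(w(x)-Ax)$. Condition (a) gives
\begin{align}
\label{eq:qr}
\det\nabla w^A\geq\gamma|\nabla w-A|^2\quad\mbox{a.e.}
\end{align}
As $|\nabla w^A|\le|\Pi_A||\nabla w-A|$, the map $w^A$ is quasiregular with a constant independent of $w$.

\medskip
\emph{Step 2: Non-zero second derivatives produce branch points.}
Suppose that $v$ is smooth near a point $x_0\neq0$ and that $D^2v(x_0)\neq0$. We put $A:=\nabla v(x_0)\in K$. Then
\begin{align*}
v^A(x_0+\xi)-v^A(x_0)=p(\xi)+O(|\xi|^3),\qquad p(\xi):=\tfrac12\Pi_AD^2v(x_0)[\xi,\xi].
\end{align*}
We evaluate \eqref{eq:qr} at $x_0+t\xi$, divide by $t^2$ and let $t\to0$. This gives
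\begin{align*}
\det\nabla p(\xi)\geq\gamma|D^2v(x_0)\xi|^2.
\end{align*}
So $p$ is quasiregular and not constant.

By (Q1) and homogeneity, $p$ vanishes only at the origin and has positive degree there. This degree is even, since $p(-\xi)=p(\xi)$. Hence $v^A$ has local degree at least two at $x_0$. In particular, $v^A$ is neither constant nor injective on any neighbourhood of $x_0$.

\medskip
\emph{Step 3: Blow-ups do not branch away from the origin.}
For the same matrix $A$, the maps $u_j^A(x)=u^A(r_jx)/r_j$ converge locally uniformly to $v^A$. Thus $u^A$ is not constant. By (Q1), it is locally injective on a punctured neighbourhood of the origin. Consequently, for large $j$ the map $u_j^A$ is locally injective on the disc $B_{|x_0|}(x_0)$, which does not contain the origin. By (Q2), the limit $v^A$ is constant or locally injective on this disc. This contradicts Step 2.

\medskip
\emph{Step 4: Conclusion.}
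By (R1), the map $v$ is smooth on some disc not containing the origin. By Steps 2 and 3 it is affine there, with gradient $A\in K$. The quasiregular map $v^A$ is then constant on this disc, and by (Q1) it is constant on $\R^2$. Now \eqref{eq:qr} gives $\nabla v=A$ almost everywhere.
\end{proof}

\subsection{The limit $r\to0$ for calibrated maps}
\label{sec:limit}

In the plane, a map can be translated near a point at almost no energetic cost. A calibration of the map therefore nearly calibrates its translates too. The next proposition makes this quantitative. It holds for all $m$.

\begin{prop}
\label{prop:log}
Let $W\in\W_m$, and let $u$ be $L$-Lipschitz and calibrated on $B_1$. There are $C,r_0>0$ such that for every $r\in(0,r_0)$ some constant null Lagrangian $N_r\le W$ satisfies
\begin{align}
\label{eq:log}
\fint_{B_r}(W-N_r)(\nabla u)\,dx\le\frac{C}{|\log r|}.
\end{align}
\end{prop}

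\begin{proof}
After a translation in $\R^m$ we may assume that $u(0)=0$.

\medskip
\emph{Step 1: Cut-off translations.}
Let $\chi=1$ on $B_r$, let $\chi=0$ outside $B_{1/2}$, and let $\chi(x)=\log(2|x|)/\log(2r)$ in between. For small $r$,
\begin{align}
\label{eq:cutoff}
r|\nabla\chi|\le\frac{C}{|\log r|},\qquad\int|\nabla\chi|^2\,dx\le\frac{C}{|\log r|}.
\end{align}
We consider parameters
\begin{align*}
(h,c)\in Z:=\{h\in\R^2:|h|<2r\}\times\{c\in\R^m:|c|<(L+1)r\}.
\end{align*}
If $r$ is small, then $\Phi_h(x):=x+\chi(x)h$ is a bi-Lipschitz homeomorphism of $B_1$ which equals the identity outside $B_{1/2}$. The map $u_{h,c}:=(u+\chi c)\circ\Phi_h^{-1}$ has the same boundary values as $u$. A change of variables gives
\begin{align*}
\int_{B_1}W(\nabla u_{h,c})\,dx=\int_{B_1}W\bigl((\nabla u+c\otimes\nabla\chi)(Id+h\otimes\nabla\chi)^{-1}\bigr)(1+h\cdot\nabla\chi)\,dx.
\end{align*}
By Taylor's theorem, the integrand on the right equals $W(\nabla u)$, plus a term linear in $(h,c)$, plus $O(r^2|\nabla\chi|^2)$. The linear term has mean zero over the symmetric set $Z$. With \eqref{eq:cutoff} we obtain
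\begin{align}
\label{eq:cheap}
\fint_Z\int_{B_1}W(\nabla u_{h,c})\,dx\,d(h,c)\le\int_{B_1}W(\nabla u)\,dx+\frac{Cr^2}{|\log r|}.
\end{align}

\emph{Step 2: Freezing the calibration.}
Let $\omega$ be as in Definition \ref{defi:cal} with $\epsilon=r^2/|\log r|$, and put
\begin{align*}
\Gamma(x,y,F):=W(F)-N_\omega(x,y,F)\geq0.
\end{align*}
The integral of $N_\omega$ is the same for $u_{h,c}$ and for $u$. Hence \eqref{eq:cheap} implies
\begin{align*}
\fint_Z\int_{B_1}\Gamma(x,u_{h,c},\nabla u_{h,c})\,dx\,d(h,c)\le\frac{Cr^2}{|\log r|}.
\end{align*}
For $x\in B_r$ we have $u_{h,c}(x+h)=u(x)+c$. Keeping only the integral over $B_r+h$, we get
\begin{align*}
\int_{B_r}\fint_Z\Gamma\bigl(x+h,\,u(x)+c,\,\nabla u(x)\bigr)\,d(h,c)\,dx\le\frac{Cr^2}{|\log r|}.
\end{align*}

For each $x\in B_r$, the set $(x,u(x))+Z$ contains $Z':=\{|x'|<r\}\times\{|y'|<r\}$, and $|Z|=4(L+1)^m|Z'|$. Therefore
\begin{align*}
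\fint_{Z'}\int_{B_r}\Gamma\bigl(x',y',\nabla u(x)\bigr)\,dx\,d(x',y')\le\frac{Cr^2}{|\log r|}.
\end{align*}
We choose $(x',y')\in Z'$ at which the inner integral does not exceed its mean. Then $N_r:=N_\omega(x',y',\cdot)$ satisfies $N_r\le W$ and \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The implication from (ii) to (i) is Lemma \ref{lem:smoothcal}. Assume (i). After translating and rescaling, we have $x_0=0$ and $u(0)=0$, and $u$ is calibrated on $B_1$. We choose $r_j\to0$ such that $u_j(x):=u(r_jx)/r_j$ converges uniformly on $B_1$ to a Lipschitz map $v$. Let $N_{r_j}=\ell_j\circ T$ be given by Proposition \ref{prop:log}.

\medskip
\emph{Step 1: The affine functions $\ell_j$ are bounded.}
The convex hull of $T(\M)$ is all of $\T$. Otherwise some non-zero linear functional would be bounded above on $T(\M)$. It has the form $\lambda(F)+q(F)$ with $\lambda$ linear and $q\in\Q$. Exchanging the columns of $F$ changes the sign of $q$, so boundedness forces $q=0$ and then $\lambda=0$.

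Every ball in $\T$ thus lies in the convex hull of finitely many points of $T(\M)$. Since $\ell_j\circ T\le W$, the functions $\ell_j$ are uniformly bounded above on every ball. The points $X_j:=\fint_{B_1}T(\nabla u_j)\,dx$ are bounded, and \eqref{eq:log} gives $\ell_j(X_j)\geq-C$. Together these bounds control the coefficients of $\ell_j$. Along a subsequence, $N_{r_j}$ therefore converges locally uniformly to a constant null Lagrangian $N\le W$.

\medskip
\emph{Step 2: Conclusion.}
By lower semicontinuity and \eqref{eq:log},
\begin{align*}
0\le\int_{B_1}(W-N)(\nabla v)\,dx\le\liminf_{j\to\infty}\int_{B_1}(W-N_{r_j})(\nabla u_j)\,dx=0.
\end{align*}
So $v$ is stress-free for the non-negative density $W-N\in\W_m$. By Proposition \ref{prop:stressfree} it is smooth on $B_1$.

Hence there are $\delta>0$ and an affine map $a$ with $|v-a|\le\frac12\epsilon_0\delta$ on $B_\delta$. For large $j$ we then have $|u_j-a|\le\epsilon_0\delta$ on $B_\delta$. As $u_j$ is a minimiser, (R2) shows that $u_j$, and thus $u$, is smooth near the origin. Being a minimiser, $u$ solves the Euler--Lagrange system there.
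\end{proof}

\section{Remarks on the remaining cases}
\label{sec:remarks}

For $m\in\{2,3\}$, Theorem \ref{thm:three} reduces the regularity of Lipschitz minimisers to a question about calibrations: the singular points are exactly the points near which no calibration exists. We do not know whether such points occur. A counterexample would require a proof of minimality which does not rest on a pointwise comparison with null Lagrangians.

One could also try to lower $m$ in Theorem \ref{thm:four} by asking only for strong quasiconvexity. An elementary observation shows that the wells could then no longer form a closed surface.

\begin{prop}
Let $K\subset\R^{3\times2}$ be a compact, connected, smooth surface without boundary. Then two points of $K$ differ by a matrix of rank one, or some tangent plane of $K$ contains a matrix of rank one.
\end{prop}

\begin{proof}
If neither happens, then $\iota_t(F):=F(\cos t\,e_1+\sin t\,e_2)$ embeds $K$ into $\R^3$ for every $t$. In particular $K$ is orientable, and we fix an orientation. The signed volume enclosed by $\iota_t(K)$ is continuous in $t$ and never zero. But $\iota_\pi=-\iota_0$, so this volume has opposite signs at $t=0$ and $t=\pi$.
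\end{proof}

Neither alternative is possible in the zero set of a smooth, non-negative density which satisfies the strict Legendre--Hadamard condition. Thus four is also the smallest number of components for which such a density can vanish on a closed surface.

\appendix

\section{A convex extension lemma}

The following lemma was used in Proposition \ref{prop:suff}. Arguments of this type appear in \cite{SY02,Gh02}, and we include a proof for completeness.

\begin{lem}
\label{lem:ext}
Let $S\subset\R^d$ be compact and let $G_0$ be smooth near $S$, with $D^2G_0>0$ on $S$. Assume that
\begin{align}
\label{eq:above}
G_0(Y)\geq G_0(X)+DG_0(X)(Y-X)
\end{align}
for $X,Y\in S$, with strict inequality if $X\neq Y$. Then there is a smooth, convex, globally Lipschitz function on $\R^d$ which equals $G_0$ near $S$.
\end{lem}

\begin{proof}
Let $S_\delta$ be the closed $\delta$-neighbourhood of $S$, and choose $\delta_0$ with $D^2G_0>0$ on $S_{2\delta_0}$. For $X,Y\in S_{\delta_0}$ with $|X-Y|\le\delta_0$, inequality \eqref{eq:above} follows from convexity along the segment. For $X,Y\in S_\delta$ with $|X-Y|\geq\delta_0$, it follows from compactness if $\delta\le\delta_0$ is small. Hence
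\begin{align*}
\tilde G(Y):=\max_{X\in S_\delta}\bigl[G_0(X)+DG_0(X)(Y-X)\bigr]
\end{align*}
is convex and Lipschitz, and it equals $G_0$ on $S_\delta$.

Let $\chi$ be a smooth cut-off function supported in the interior of $S_\delta$, with $\chi=1$ near $S$. Let $\tilde G_\epsilon$ be a mollification of $\tilde G$. The function $G_1:=\chi\tilde G+(1-\chi)\tilde G_\epsilon$ is smooth and Lipschitz, and it equals $G_0$ near $S$. Outside $\supp\chi$ we have $D^2G_1=D^2\tilde G_\epsilon\geq0$. On $\supp\chi$ the Hessian $D^2G_1$ converges uniformly to $D^2G_0>0$ as $\epsilon\to0$. So $G_1$ is convex for small $\epsilon$.
\end{proof}

\section{Calibration of smooth solutions}

Finally, we give the standard argument for the easy implication in Theorem \ref{thm:three}. It holds for all $m$.

\begin{lem}
\label{lem:smoothcal}
Let $W\in\W_m$ and let $u$ be a smooth solution of $\operatorname{div}DW(\nabla u)=0$ near $x_0$. Then $u$ is calibrated on a small disc centred at $x_0$.
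\end{lem}

\begin{proof}
Let $A_0:=\nabla u(x_0)$, let $q:=q_{A_0}$ be as in \eqref{eq:support}, and put $\tilde W:=W+q$. Then $\tilde W$ exceeds its tangent plane at $A_0$ by at least $\gamma|F-A_0|^2$. In particular $D^2\tilde W(A_0)>0$, so $\tilde W$ is convex on a ball $\{|F-A_0|\le\delta\}$.

For $A$ in this ball, the tangent planes at $A$ and $A_0$ differ at $F$ by at most $C|A-A_0|(1+|F-A_0|)$. If $A$ is close enough to $A_0$, this is less than $\gamma|F-A_0|^2$ for all $F$ outside the ball. Hence $\tilde W$ lies above its tangent plane at every $A$ near $A_0$.

For $x$ near $x_0$ we set $\sigma:=D\tilde W(\nabla u)$ and $a:=\tilde W(\nabla u)-\sigma:\nabla u$. Then
\begin{align*}
a(x)+\sigma(x):F-q(F)\le W(F),
\end{align*}
with equality at $F=\nabla u(x)$. The left-hand side is $N_\omega$ for
\begin{align*}
\omega=a\,dx_1\wedge dx_2+\sum_{i=1}^m\bigl(\sigma_{i1}\,dy_i\wedge dx_2+\sigma_{i2}\,dx_1\wedge dy_i\bigr)-\omega_q,
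\end{align*}
where $\omega_q$ is the constant two-form on $\R^m$ which represents $q$. By the Euler--Lagrange system and \eqref{eq:null} we have $\operatorname{div}\sigma=0$, so $\omega$ is closed.
\end{proof}

\begin{rmk}
\label{rmk:convex}
If $W$ is convex and $u$ is a Lipschitz minimiser, the same formulas apply with $q=0$ and with bounded $a$ and $\sigma$. Mollifying these coefficients in $x$ preserves both the inequality and the condition $\operatorname{div}\sigma=0$. Hence $u$ is calibrated on every disc $B\Subset\Omega$.
\end{rmk}

\begin{thebibliography}{CDRZZ19}

\bibitem[AF87]{AF87} E. Acerbi and N. Fusco. A regularity theorem for minimizers of quasiconvex integrals. \emph{Arch. Ration. Mech. Anal.} 99 (1987), 261--281.

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec and G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

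\bibitem[Ba77]{B77} J. M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 63 (1977), 337--403.

\bibitem[Be05]{Be05} J. J. Bevan. Singular minimizers of polyconvex functionals in $\R^{2\times2}$. \emph{Calc. Var. Partial Differential Equations} 23 (2005).

\bibitem[Be10]{Be10} J. J. Bevan. On one-homogeneous solutions to elliptic systems with spatial variable dependence in two dimensions. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 140 (2010), 449--475.

\bibitem[CDRZZ19]{CDRZZ19} P. Cesana, F. Della Porta, A. R\"uland, C. Zillinger and B. Zwicknagl. Exact constructions in the (non-linear) planar theory of elasticity: From elastic crystals to nematic elastomers. arXiv:1904.08820, 2019.

\bibitem[DKMS26]{DKMS26} C. De Filippis, J. Kristensen, G. Mingione and A. Strong. The singular set of minima of multiple integrals. arXiv:2609.11546, 2026.

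\bibitem[Ev86]{E86} L. C. Evans. Quasiconvexity and partial regularity in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 95 (1986), 227--252.

\bibitem[FS08]{FS08} D. Faraco and L. Sz\'ekelyhidi Jr. Tartar's conjecture and localization of the quasiconvex hull in $\R^{2\times2}$. \emph{Acta Math.} 200 (2008), 279--305.

\bibitem[Gh02]{Gh02} M. Ghomi. The problem of optimal smoothing for convex functions. \emph{Proc. Amer. Math. Soc.} 130 (2002), 2255--2259.

\bibitem[Gi03]{G03} E. Giusti. \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.

\bibitem[GT26a]{GT26a} A. Guerra and R. Tione. Stationary points of conformally invariant polyconvex energies. arXiv:2606.10586, 2026.

\bibitem[GT26b]{GT26b} A. Guerra and R. Tione. A singular minimizer of a smooth strongly polyconvex functional in two dimensions. arXiv:2609.32404, 2026.

\bibitem[KM07]{KM07} J. Kristensen and G. Mingione. The singular set of Lipschitzian minima of multiple integrals. \emph{Arch. Ration. Mech. Anal.} 184 (2007), 341--369.

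\bibitem[LLP19]{LLP20} X. Lamy, A. Lorent and G. Peng. Rigidity of a non-elliptic differential inclusion related to the Aviles--Giga conjecture. arXiv:1910.10284, 2019.

\bibitem[Mi84]{Mi84} M. J. Micallef. Stable minimal surfaces in Euclidean space. \emph{J. Differential Geom.} 19 (1984), 57--84.

\bibitem[MoS15]{MoS16} C. Mooney and O. Savin. Some singular minimizers in low dimensions in the calculus of variations. arXiv:1503.00671, 2015.

\bibitem[Mo66]{M66} C. B. Morrey Jr. \emph{Multiple Integrals in the Calculus of Variations}. Springer, 1966.

\bibitem[M\v{S}03]{MS03} S. M\"uller and V. \v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math.} 157 (2003), 715--742.

\bibitem[Ph02]{P02} D. Phillips. On one-homogeneous solutions to elliptic systems in two dimensions. \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 39--42.

\bibitem[SV13]{SV13} O. Savin and E. Valdinoci. Some monotonicity results for minimizers in the calculus of variations. \emph{J. Funct. Anal.} 264 (2013), 2469--2496.

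\bibitem[\v{S}v93]{S93} V. \v{S}ver\'ak. On Tartar's conjecture. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 405--412.

\bibitem[\v{S}Y02]{SY02} V. \v{S}ver\'ak and X. Yan. Non-Lipschitz minimizers of smooth uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} 99 (2002), 15269--15276.

\bibitem[Sz04]{Sz04} L. Sz\'ekelyhidi Jr. The regularity of critical points of polyconvex functionals. \emph{Arch. Ration. Mech. Anal.} 172 (2004), 133--152.

\end{thebibliography}

\end{document}
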